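\documentclass[smallextended,numbook,envcountsame,envcountreset]{svjour3}

\usepackage{amsmath,amssymb}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\nn}{\mathfrak{n}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Cov}{Cov}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}
\newtheorem{assumption}{Assumption}[section]
\smartqed

\begin{document}
\title{Splitting Schemes For Stochastic (Partial) Differential Equations With Non-Smooth Payoffs: Optimal Rates Without Hypoellipticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Splitting Schemes With Non-Smooth Payoffs}
\institute{}
\maketitle

\begin{abstract}
We prove that the Ninomiya-Victoir scheme has weak order two, and an error expansion to all orders, for every payoff that is H\"older continuous with some positive exponent. No ellipticity, H\"ormander or UFG condition is imposed, and the state space may be infinite-dimensional. Discontinuous payoffs are allowed if the solution does not concentrate near the discontinuities. The result holds for a class of splitting schemes that contains Markov schemes of every order, and it gives the full order in Wasserstein distance. We apply it to equations of Da Prato-Zabczyk type, to caps and swaptions in HJM models, and to the two-dimensional Navier-Stokes equations with multiplicative noise at any viscosity.
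\end{abstract}

\section{Introduction}

The payoffs to which weak approximation schemes are applied are hardly ever smooth. Calls, caplets and swaptions have kinks, and digital options have jumps. The models are often highly degenerate, with a few Brownian motions driving many state variables or an entire forward curve. Second order schemes and extrapolation are used in this situation as a matter of course, although the available theorems require either a smooth payoff or a non-degenerate model. We show that neither is needed.

Consider the Stratonovich equation
\begin{equation}\label{eq:spde}
\dd X_t=V_0(X_t)\dd t+\sum_{j=1}^dV_j(X_t)\circ\dd W^j_t,\qquad X_0=x,
\end{equation}
on a Hilbert space $H$, where $V_0$ may contain an unbounded operator. Let $P^j$ be the Markov semigroup obtained by keeping only the $j$-th term. The Euler splitting and the Ninomiya-Victoir scheme \cite{NV} are
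\[
P^0_hP^1_h\dotsm P^d_h\qquad\text{and}\qquad\tfrac12P^0_{h/2}\bigl(P^1_h\dotsm P^d_h+P^d_h\dotsm P^1_h\bigr)P^0_{h/2},
\]
with formal orders $p=1$ and $p=2$. We write $X^n_T$ for the result of $n$ steps of size $h=T/n$. The usual proof that the formal order is attained needs many derivatives of $x\mapsto\E[f(X_t)]$. These come from one of two sources.
\begin{itemize}
\item \emph{The payoff is smooth.} This is the setting of Talay and Tubaro \cite{TT}. D\"orsek and Teichmann \cite{DT} carried it to infinite dimensions, unbounded payoffs and linearly growing vector fields by means of weighted spaces. Their Ninomiya-Victoir estimate uses six derivatives of $f$. See \cite{OTV} for extrapolation, and \cite{BD,CJLS} for later work on SPDEs based on Kolmogorov equations.
\item \emph{The equation is smoothing.} Bally and Talay \cite{BT} treat measurable payoffs under a uniform H\"ormander condition, and Bally and Rey \cite{BR} treat higher order schemes under ellipticity. The theory of Kusuoka \cite{Ku01,Ku13} and of Lyons and Victoir \cite{LV} rests on the UFG condition, a finite generation property of the Lie brackets. Its extension to weighted spaces \cite{DTV} covers non-smooth payoffs in finite dimensions only.
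\end{itemize}
Without either, $\E[f(X_t)]$ need not be smoother than $f$. The general bound for a Lipschitz payoff then comes from the strong error, which has order $1/2$ \cite{AJC}.

Our main result, Theorem~\ref{thm:main}, states that for every $m$
\begin{equation}\label{eq:intro}
\E[f(X^n_T)]=\E[f(X_T)]+\sum_{k=p}^{m-1}c_kn^{-k}+O(n^{-m}).
\end{equation}
It holds for all H\"older payoffs $f\colon H\to\R$, whatever the exponent, and for a large class of discontinuous ones. The vector fields are smooth, but nothing is assumed about their brackets. We know of no earlier result of this kind, even on $\R^N$. It has three consequences.
\begin{itemize}
\item Richardson extrapolation attains every order for calls, caplets and swaptions, on uniform grids.
\item The laws of $X^n_T$ and $X_T$ are at Wasserstein distance $O(n^{-p})$. For bounded diffusion vector fields, every $p$ is realised by a Markov scheme that runs the drift only forwards. Earlier Wasserstein bounds beyond the strong rate include \cite{AJK} under ellipticity and the couplings of Davie \cite{Da1,Da2} and of Flint and Lyons \cite{FL}. Orders above one are obtained there under non-degeneracy conditions.
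\item The equation needs very little stability: it suffices, in essence, that the Lipschitz constant of the flow has \emph{some} positive moment. This covers the two-dimensional Navier-Stokes equations with bounded multiplicative noise at every viscosity.
\end{itemize}
Remark~\ref{rem:sharp} shows that \eqref{eq:intro} fails for merely continuous payoffs, and also for the Euler-Maruyama scheme.

The proof takes its smoothness from the driving noise. Passing to a free nilpotent group goes back to Rothschild and Stein \cite{RS} and underlies \cite{Ku01,LV}. Comparing drivers rather than solutions is the idea of \cite{Da1,FL}. On the group we use the methods of \cite{TT,BT} and an interpolation argument in the spirit of \cite{BC,BR}. The new step is to apply these tools to signatures of high level on blocks of mesoscopic length, and then to remove the blocks from the expansion.

\begin{example}
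Let $H=\R^N$, let the $V_j$ be bounded with bounded derivatives of all orders, and let $f$ be bounded and $\alpha$-H\"older. Cut $[0,T]$ into $K$ blocks. By Taylor expansion, $X_T$ and $X^n_T$ are, up to an error $K^{-\gamma}$, \emph{the same function} of the iterated integrals of their drivers over the blocks. Here $\gamma$ is as large as we like if enough iterated integrals are kept.

The iterated integrals of Brownian motion solve a hypoelliptic equation, whatever the $V_j$ are. On each block, the two laws of the iterated integrals are therefore within $C(K/n)^p$ in total variation. Hence
\[
\lvert\E[f(X^n_T)]-\E[f(X_T)]\rvert\le C_\gamma\bigl(K(K/n)^p+K^{-\alpha\gamma}\bigr).
\]
Taking for $K$ a small power of $n$ and then $\gamma$ large gives the order $p-\varepsilon$. If we expand the laws of the iterated integrals to all orders and compare different values of $K$, the $\varepsilon$ disappears and \eqref{eq:intro} follows. The dimension $N$ has played no role.
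\end{example}

\section{Splitting Rules And Their Signatures}

A word $w$ over $\{0,\dots,d\}$ has \emph{weight} $\lvert w\rvert$, equal to its length plus its number of zeros. We consider formal series $g=\sum_wg^we_w$ in non-commuting variables $e_0,\dots,e_d$. The dilation $\delta_\lambda$ multiplies $g^w$ by $\lambda^{\lvert w\rvert}$.

\begin{definition}\label{def:rule}
A \emph{splitting rule} is a random sequence $(j_1,\tau_1),\dots,(j_l,\tau_l)$ in $\{0,\dots,d\}\times\R$ of the following form. There are a random \emph{type} $\kappa$ with finitely many values and an independent standard Gaussian vector $\xi$ such that $j_a=j_a(\kappa)$ and $\tau_a=b_a(\kappa)+\langle c_a(\kappa),\xi\rangle$. Moreover:
\begin{enumerate}
\item\label{r:drift} if $j_a=0$, then $c_a=0$ and $b_a\ge0$, and these $b_a$ sum to one;
\item\label{r:sym} the law of the sequence is unchanged when all $\tau_a$ with $j_a\ne0$ change sign;
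\item\label{r:gauss} for $\Delta:=\sum_{j_a\ne0}\tau_ae_{j_a}\in\R^d$, the matrix $\Sigma:=\E[\Cov(\Delta\mid\kappa)]$ is positive definite.
\end{enumerate}
The \emph{signature} of the rule is $\zeta:=\exp(\tau_1e_{j_1})\dotsm\exp(\tau_le_{j_l})$. The rule has \emph{order} $p$ if $\E[\zeta]$ and $\exp(e_0+\frac12\sum_{j\ge1}e_j^2)$ agree in all weights up to $2p$. It is \emph{classical} if, given $\kappa$, the $\tau_a$ with $j_a\neq0$ are independent and centred.
\end{definition}
From now on we fix a rule of order $p\ge1$. One step $\Phi_h$ of the scheme applies, for $a=1,\dots,l$ in turn, the flow of $V_{j_a}$. The flow runs for the time $h\tau_a$ if $j_a=0$, and for the time $\sqrt h\tau_a$ otherwise. Different steps use independent copies of the rule.

\begin{example}
The Euler splitting is the rule $(0,1),(1,\xi_1),\dots,(d,\xi_d)$. The Ninomiya-Victoir rule begins and ends with $(0,\frac12)$, and a fair coin decides whether the $(j,\xi_j)$ are taken in increasing or decreasing order. Both are classical. Classical rules are weighted compositions of the semigroups $P^j$ as in \cite{DT}, and their order is at most two, see \cite{BlC}.
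\end{example}

Let $D_j$ be the derivative along $V_j$ and $D_w:=D_{w_1}\dotsm D_{w_k}$. Taylor's formula along the successive flows gives
\begin{equation}\label{eq:taylor}
\varphi(\Phi_hx)=\sum_{\lvert w\rvert\le M}h^{\lvert w\rvert/2}\zeta^wD_w\varphi(x)+O(h^{(M+1)/2}).
\end{equation}
The constant is a polynomial in $\lvert\tau\rvert$ times the supremum of $\lVert D_w\varphi\rVert$, $M<\lvert w\rvert\le M+2$, along the path traced during the step.

Fix $M\ge2$ and discard all words of weight greater than $M$. The $e_j$ then generate a nilpotent Lie algebra $\R e_0\oplus\nn$, where $\nn$ is the ideal generated by $e_1,\dots,e_d$. Let $G$ be the corresponding group. For independent copies $\zeta_i$ of $\zeta$, put
\[
Z^N_{k/N}:=\delta_{N^{-1/2}}(\zeta_1\dotsm\zeta_k),\qquad 0\le k\le N.
\]
The Brownian signature $Z^\infty$ solves $\dd Z=Z(e_0\dd t+\sum_je_j\circ\dd W^j)$ with $Z_0=1$. By Definition~\ref{def:rule}\ref{r:drift}, the variable $z^N:=\log Z^N_1-e_0$ lies in $\nn$. We denote its law by $\mu_N$, for $N\in\N\cup\{\infty\}$.

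For every $q$,
\begin{equation}\label{eq:sigmom}
\sup_{N,t}\E\lvert Z^N_t\rvert^q<\infty.
\end{equation}
This follows by induction on the weight. An increment of $(Z^N)^w$ is the sum of the terms $(Z^N)^uN^{-\lvert v\rvert/2}\zeta^v$ over all $w=uv$ with $v$ non-empty. Those with $\lvert v\rvert=1$ are martingale differences, by Definition~\ref{def:rule}\ref{r:sym}, and Burkholder's inequality applies. The others are $O(1/N)$ in $L^q$.

\section{An Expansion In Total Variation}

In this section we expand $\mu_N$ in powers of $1/N$. Equation \eqref{eq:spde} plays no part here. Constants may depend on $M$ and on the rule.

\begin{lemma}\label{lem:smooth}
For every $m$ there are $r$ and $C$ such that, for $F\in\mathrm C^\infty_b(\nn)$,
\[
\Bigl\lvert\E[F(z^N)]-\sum_{k<m}N^{-k}\ell_k(F)\Bigr\rvert\le CN^{-m}\lVert F\rVert_{\mathrm C^r}.
\]
Here $\ell_0(F)=\E[F(z^\infty)]$, and $\ell_k=0$ for $0<k<p$. Each $\ell_k(F)$ is a finite sum of terms $\E[U\partial^\beta F(z^\infty)]$, where $U$ lies in a finite sum of Wiener chaoses and does not depend on $F$.
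\end{lemma}
\begin{proof}
Regard $F$ as a function on $G$ that does not depend on the $e_0$-coordinate of $\log g$. Apply \eqref{eq:taylor} to the left-invariant vector fields $D_j$ generated by the $e_j$. The terms of odd weight are centred, so
\[
\E[\varphi(g\,\delta_{\sqrt h}\zeta)]=\sum_{k\le m}h^kL_k\varphi(g)+O(h^{m+1}),\qquad L_k:=\sum_{\lvert w\rvert=2k}\E[\zeta^w]D_w,
\]
with $\zeta^w$ taken before truncation. For $k\le p$ we have $L_k=L^k/k!$, where $L:=D_0+\frac12\sum_jD_j^2$ generates $P_t\varphi(g):=\E[\varphi(gZ^\infty_t)]$. In exponential coordinates, the group law and the coefficients of the $D_j$ are polynomial. Hence $P_t$ and $D_j$ preserve the smooth functions with polynomially growing derivatives, and all constants below are polynomials in $g$ times $\lVert F\rVert_{\mathrm C^r}$.

Put $u_0(t):=P_tF$. For $k\ge1$, solve by Duhamel's formula
\[
\partial_tu_k=Lu_k+\sum_{i<k}\Bigl(L_{k+1-i}-\frac{\partial_t^{k+1-i}}{(k+1-i)!}\Bigr)u_i,\qquad u_k(0)=0.
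\]
These equations say that $u:=\sum_{k<m}h^ku_k$ satisfies
\[
\E[u(t,g\,\delta_{\sqrt h}\zeta)]=u(t+h,g)+O(h^{m+1}).
\]
Summing over $N=1/h$ steps and using \eqref{eq:sigmom} proves the estimate, with $\ell_k(F)$ the value of $u_k(1)$ at the identity. By induction, $u_k=0$ for $0<k<p$.

Finally, the equations allow us to replace all time derivatives by left-invariant differential operators. Thus $u_k(1)$ is a finite sum of integrals of $P_{s_0}\mathcal D_1P_{s_1}\dotsm\mathcal D_iP_{s_i}F$ over $s_0+\dots+s_i=1$, with such operators $\mathcal D_1,\dots,\mathcal D_i$. The chain rule gives the stated form of $\ell_k$, each $U$ being a time integral of a polynomial in the increments of $Z^\infty$.
\qed\end{proof}

Let $\sigma_N$ be the Malliavin matrix of $z^N$. For finite $N$ it is taken with respect to the Gaussian variables, the types being held fixed.

\begin{lemma}\label{lem:malliavin}
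There are $c,Q,N_0>0$ such that, for $K\in\N$ and $N_0K\le N\le\infty$,
\[
\Prob\bigl[\det\sigma_N\le cK^{-Q}\bigr]\le2^{-K}.
\]
\end{lemma}
\begin{proof}
Multiply each Malliavin derivative of $Z^N_1$ on the right by $(Z^N_1)^{-1}$. This gives vectors in $\nn$; let $C_N$ be the sum (or integral) of their tensor squares. The differential of $\exp$ in this trivialisation is unipotent, so $\det\sigma_N=\det C_N$.

We first show that
\[
C_\infty=\sum_{j\ge1}\int_0^1(\Ad(Z^\infty_t)e_j)^{\otimes2}\dd t
\]
is almost surely invertible. This is the usual argument for H\"ormander's theorem. The span of the vectors $\Ad(Z^\infty_s)e_j$, $s\le t$, $j\ge1$, is constant for small $t>0$, and by Blumenthal's law it is then deterministic. Let $\lambda\in\nn^*$ vanish on it. Consider the space of those $v\in\nn$ for which, almost surely, $\lambda(\Ad(Z^\infty_t)v)=0$ for small $t$. It contains $e_1,\dots,e_d$. We have
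\[
\dd\Ad(Z^\infty_t)v=\Ad(Z^\infty_t)\Bigl([e_0,v]\dd t+\sum_{j\ge1}[e_j,v]\circ\dd W^j_t\Bigr).
\]
By uniqueness of the semimartingale decomposition, the space is stable under brackets with $e_1,\dots,e_d$, and then also with $e_0$. So it equals $\nn$, and $\lambda=0$.

For finite $N$, write $A_i:=\Ad(Z^N_{(i-1)/N})$. The derivative in the $b$-th Gaussian coordinate of step $i$ gives the vector $N^{-1/2}A_i(\partial_b\Delta_i+O(N^{-1/2}))$. Hence, in $L^2$,
\[
C_N=\frac1N\sum_{i=1}^NA_i\Cov(\Delta_i\mid\kappa_i)A_i^*+O(N^{-1/2}).
\]
Replacing $\Cov(\Delta_i\mid\kappa_i)$ by $\Sigma$ changes this by a martingale of size $O(N^{-1/2})$. The increments $(Z^N_s)^{-1}Z^N_t$ over disjoint intervals are independent and distributed as $\delta_{\sqrt{t-s}}Z_1^{N(t-s)}$. By Lemma~\ref{lem:smooth}, \eqref{eq:sigmom} and Kolmogorov's criterion, $Z^N$ converges in law to $Z^\infty$ as a process. Therefore $C_N$ converges in law to
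\[
\int_0^1\Ad(Z^\infty_t)\Sigma\Ad(Z^\infty_t)^*\dd t,
\]
which dominates a multiple of $C_\infty$ by Definition~\ref{def:rule}\ref{r:gauss}. So there are $c_0>0$ and $N_0\in\N$ with $\Prob[\det C_N\le c_0]\le\frac12$ for $N_0\le N\le\infty$.

Now divide $[0,1]$ into $K$ consecutive parts, each of length $t_b\ge1/(2K)$ and containing at least $N_0$ steps. Then
\[
C_N=\sum_b\Ad(g_b)\,\delta_{\sqrt{t_b}}\,C^{(b)}\,\delta_{\sqrt{t_b}}\Ad(g_b)^*,
\]
where $g_b$ is the value of $Z^N$ at the start of part $b$, and the $C^{(b)}$ are independent copies of $C_{Nt_b}$. Each $\Ad(g_b)$ has determinant one on $\nn$. Hence $\det C_N\ge(2K)^{-Q}\max_b\det C^{(b)}$, where $\det\delta_\lambda|_\nn=\lambda^Q$. The claim follows by independence.
\qed\end{proof}

\begin{theorem}\label{thm:tv}
The measure $\mu_\infty$ is absolutely continuous. There are $w_k\in L^2(\mu_\infty)$, with $w_0=1$ and $w_k=0$ for $0<k<p$, such that for every $m$
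\[
\Bigl\lVert\mu_N-\sum_{k<m}N^{-k}w_k\mu_\infty\Bigr\rVert_{\mathrm{TV}}\le C_mN^{-m}.
\]
\end{theorem}
\begin{proof}
We use the integration by parts formula
\[
\E[U\partial_aF(z)]=\E\Bigl[F(z)\,\delta\Bigl(U\sum_b(\sigma^{-1})_{ab}Dz_b\Bigr)\Bigr],
\]
where $D$ and $\delta$ are the Malliavin derivative and divergence. We also use Meyer's inequalities, and the equivalence of all Sobolev norms on a finite sum of chaoses \cite[Sections~1.4, 1.5, 2.1]{Nu}. The constants in these facts do not depend on the dimension of the Gaussian space.

By Lemma~\ref{lem:malliavin}, $(\det\sigma_\infty)^{-1}$ has all moments. So $\mu_\infty$ has a density. Moreover, the functionals of Lemma~\ref{lem:smooth} have the form $\ell_k(F)=\int Fw_k\dd\mu_\infty$ with $w_k\in L^2(\mu_\infty)$, and $\lvert\ell_k(\partial^\beta F)\rvert\le C_{k,\beta}\lVert F\rVert_\infty$ for every $\beta$.

For large finite $N$, take $K:=\lceil\log^2N\rceil$. Let $\chi\colon\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. Put
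\[
\nu_N(F):=\E\bigl[F(z^N)\chi(c^{-1}K^Q\det\sigma_N)\bigr].
\]
Then $\lVert\mu_N-\nu_N\rVert_{\mathrm{TV}}\le2^{-K}$. Given the types, $z^N$ is a polynomial of degree at most $M$ in the Gaussian variables. We integrate by parts and average over the types with the help of \eqref{eq:sigmom}. This gives
\[
\lvert\nu_N(\partial^\beta F)\rvert\le C_\beta(\log N)^{C_\beta}\lVert F\rVert_\infty.
\]

Let $r$ be as in Lemma~\ref{lem:smooth} and $s:=2rm$. Choose $\rho\in\mathrm C_c^\infty(\nn)$ with integral one and with vanishing moments of orders $1,\dots,s-1$. Let $\rho_\varepsilon$ be its rescaling to width $\varepsilon$. For $F\in\mathrm C_b^\infty(\nn)$ with $\lVert F\rVert_\infty\le1$, Taylor's formula gives
\[
\lvert\nu_N(F-F*\rho_\varepsilon)\rvert+\sum_{k<m}\lvert\ell_k(F-F*\rho_\varepsilon)\rvert\le C\varepsilon^s(\log N)^C.
\]
Applying Lemma~\ref{lem:smooth} to $F*\rho_\varepsilon$, we bound the total variation norm in the statement by
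\[
C\bigl(2^{-K}+\varepsilon^s(\log N)^C+N^{-m}\varepsilon^{-r}\bigr).
\]
For $\varepsilon:=N^{-1/(2r)}$ this is $O(N^{1/2-m})$. The same estimate with $m+1$ in place of $m$ proves the claim.
\qed\end{proof}

The order bound for classical rules does not extend to general ones. The following is a variant of the convexity argument for cubature formulas in \cite{LV}.

\begin{proposition}\label{prop:anyorder}
There are splitting rules of every order $p$.
\end{proposition}
\begin{proof}
Take $M=2p$. Let $\mathcal K$ be the set of truncated signatures of deterministic sequences satisfying Definition~\ref{def:rule}\ref{r:drift}. Let $\mathcal A$ be the affine hull of $\exp(e_0+\nn)$. Theorem~\ref{thm:tv}, applied to the Euler splitting, shows that $Z^\infty_1\in\mathcal K$ almost surely.

The point $e:=\E[Z_1^\infty]=\exp(e_0+\frac12\sum_je_j^2)$ is interior to the convex hull of $\mathcal K$ in $\mathcal A$. Otherwise, some non-zero affine function on $\mathcal A$ would be non-negative on $\mathcal K$ and non-positive at $e$. It would vanish at $Z^\infty_1$ almost surely. As $\mu_\infty$ has a density and the function is a polynomial on $\nn$, it would vanish identically.

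Hence, for small $\varepsilon>0$, we can write $e=\varepsilon\E[\zeta^{\mathrm{Euler}}]+(1-\varepsilon)e'$, with $e'$ a finite convex combination of points of $\mathcal K$. Take the corresponding mixture of rules, and multiply all diffusion times by one fair random sign. The sign only affects the odd weights, in which $e$ vanishes. The resulting rule has order $p$, and $\Sigma=\varepsilon I$.
\qed\end{proof}

\section{Functionals Approximable By Signatures}

Fix $T>0$. For $n\in\N$ and points $s\le t$ of the grid of mesh $h=T/n$, let $S^n_{s,t}\in G$ be the product of the $\delta_{\sqrt h}\zeta_k$ over the steps in $[s,t]$. Put $S^\infty_{s,t}:=(Z^\infty_s)^{-1}Z^\infty_t$. For $n\in\N\cup\{\infty\}$, let $X^n$ be a random variable with values in a separable metric space $(E,\varrho)$, defined on the same probability space as $S^n$.

\begin{definition}\label{def:approx}
The family $(X^n)$ is \emph{approximable by signatures} if for every $\gamma>0$ there are $M$ and $B_\gamma$ with the following property. For every partition $0=t_0<\dots<t_K=T$ of mesh at most $2T/K$, there is a Borel map $Y\colon G^K\to E$ such that
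\[
\Prob\bigl[\varrho\bigl(X^n,Y(S^n_{t_0,t_1},\dots,S^n_{t_{K-1},t_K})\bigr)\ge K^{-\gamma}\bigr]\le B_\gamma K^{-\gamma}
\]
for $n=\infty$ and for every $n$ whose grid contains the partition.
\end{definition}

Write $\osc_\varepsilon f(y)$ for the oscillation of $f$ on the open ball of radius $\varepsilon$ around $y$. It is lower semicontinuous in $y$.

\begin{definition}
A Borel function $f\colon E\to\R$ is \emph{H\"older in mean}, with exponent $\alpha\in(0,1]$ and constant $B$, if
\[
\E[1\wedge\osc_\varepsilon f(X^\infty)]\le B\varepsilon^\alpha\qquad\text{for all }\varepsilon>0.
\]
\end{definition}

\begin{remark}
This condition involves only the exact solution. It holds for H\"older functions, and for locally H\"older functions whose local constant is integrable at $X^\infty$. It also holds for a digital payoff $1_{\{g>k\}}$ if $g$ is Lipschitz and $g(X^\infty)$ has a H\"older continuous distribution function.
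\end{remark}

The next lemma turns expansions whose coefficients depend on the scale into a single expansion.

\begin{lemma}\label{lem:glue}
Let $e\colon\N\to\R$. Suppose that for every $n$ there is a polynomial $\pi_n$ of degree less than $m$ with
\[
\lvert e(in)-\pi_n(1/(in))\rvert\le An^{1/2-m}\qquad\text{for all }i\in\N.
\]
Then there is a polynomial $\pi$ of degree less than $m$ such that, for all $n$ and $k$, the $k$-th coefficient of $\pi-\pi_n$ is at most $C_mAn^{k+1/2-m}$ in absolute value. In particular, $\lvert e(n)-\pi(1/n)\rvert\le C_mAn^{1/2-m}$.
\end{lemma}
\begin{proof}
Fix $a\in\N$. The polynomial $\pi_n-\pi_{an}$ is bounded by $2An^{1/2-m}$ at the $m$ points $1/(ian)$, $1\le i\le m$. So its $k$-th coefficient is at most $C_{m,a}An^{k+1/2-m}$, and the exponent is at most $-1/2$.

With $a=2$, we see that $\pi_{2^jn}$ converges as $j\to\infty$ to a polynomial $\pi^{[n]}$ that satisfies the stated bound for this $n$. With general $a$, we see that $\pi_{2^jn}-\pi_{2^jan}\to0$. Hence $\pi^{[an]}=\pi^{[n]}$, and all $\pi^{[n]}$ equal $\pi^{[1]}$.
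\qed\end{proof}

\begin{theorem}\label{thm:abstract}
Let $(X^n)$ be approximable by signatures. Let $f$ be H\"older in mean, with $\Theta_q:=\sup_{n\le\infty}\E\lvert f(X^n)\rvert^q<\infty$ for all $q$. Then there are numbers $c_p,c_{p+1},\dots$ such that, for all $m$ and $n$,
\[
\Bigl\lvert\E[f(X^n)]-\E[f(X^\infty)]-\sum_{k=p}^{m-1}c_kn^{-k}\Bigr\rvert\le C(1+B+B_\gamma+\Theta_q)n^{-m}.
\]
The $c_k$ with $k<m$ obey the same bound without the factor $n^{-m}$. Here $\gamma$ and $q$ depend only on $m$ and $\alpha$. The constant $C$ depends only on $m$, $\alpha$, the rule, and the level $M$ belonging to $\gamma$.
\end{theorem}
\begin{proof}
Put $\gamma:=16m^2/\alpha$, $q:=8m+1$ and $A:=1+B+B_\gamma+\Theta_q$. We verify the hypothesis of Lemma~\ref{lem:glue} for $e(n):=\E[f(X^n)]-\E[f(X^\infty)]$, with constant $CA$. For $n$ below a fixed threshold we take $\pi_n=0$. For larger $n$, let
\[
K:=\lceil n^{1/(8m)}\rceil,\qquad R:=n^{1/8},\qquad\varepsilon:=K^{-\gamma}.
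\]
Divide the $n$ steps into $K$ consecutive blocks of $n_b$ steps, with $n/(2K)\le n_b\le2n/K$. This partition is contained in the grid of every multiple $in$. Write $\mathbf S^{N}\in G^K$ for the vector of block signatures, where $N=in$ or $N=\infty$, and let $\mathbf m$ be the law of $\mathbf S^\infty$.

\emph{The law of the block signatures.} After a dilation that does not depend on $i$, the components of $\mathbf S^{in}$ are independent copies of $Z_1^{in_b}$. Put $t:=1/(in)$, so that $1/(in_b)=tn/n_b\le2Kt$. Replace the $K$ factors of the law, one at a time, by their expansions from Theorem~\ref{thm:tv}. This costs at most
\[
CK(2Kt)^m(1+CKt)^K\le C(K^2t)^m
\]
in total variation. The product of the expansions has the density
\[
\prod_{b=1}^K\sum_{k<m}(tn/n_b)^kw_k(z_b)=:\sum_kt^kW_k
\]
with respect to $\mathbf m$. The $W_k$ do not depend on $i$. We have $W_0=1$ and $W_k=0$ for $0<k<p$. By independence,
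\[
\lVert W_k\rVert_{L^2(\mathbf m)}\le\binom{K+k-1}{k}(CK)^k\le(CK^2)^k.
\]
Since $K^2t\le4n^{1/(4m)-1}$ is small, the terms with $k\ge m$ contribute at most $C(K^2t)^m$. Thus, for Borel functions $F$ with $\lvert F\rvert\le1$,
\begin{equation}\label{eq:product}
\Bigl\lvert\E[F(\mathbf S^{in})]-\sum_{k<m}(in)^{-k}\int FW_k\dd\mathbf m\Bigr\rvert\le Cn^{1/4-m}.
\end{equation}
In particular, by the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:transfer}
\E[g(\mathbf S^{in})]\le C\,\E[g(\mathbf S^\infty)]^{1/2}+Cn^{1/4-m}\qquad\text{if }0\le g\le1.
\end{equation}

\emph{Replacing the payoff by a function of the block signatures.} Let $Y$ be given by Definition~\ref{def:approx}. Put $f^R:=(f\wedge R)\vee(-R)$ and $g:=(1\wedge\osc_\varepsilon f)\circ Y$. Our choices give $\varepsilon\le\varepsilon^\alpha\le n^{-2m}$. If $\varrho(X^\infty,Y(\mathbf S^\infty))<\varepsilon$, then $g(\mathbf S^\infty)\le1\wedge\osc_{2\varepsilon}f(X^\infty)$. Hence
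\[
\E[g(\mathbf S^\infty)]\le B(2\varepsilon)^\alpha+B_\gamma\varepsilon\le2An^{-2m}.
\]
By \eqref{eq:transfer}, $\E[g(\mathbf S^N)]\le CAn^{1/4-m}$ for $N=in$ as well. For $N=in$ and for $N=\infty$ it follows that
\begin{align*}
\E\lvert f(X^N)-f^R(Y(\mathbf S^N))\rvert
&\le\Theta_qR^{1-q}+2R\bigl(\E[g(\mathbf S^N)]+B_\gamma\varepsilon\bigr)\\
&\le CAn^{3/8-m}.
\end{align*}

Now apply \eqref{eq:product} to $R^{-1}f^R\circ Y$. We obtain the hypothesis of Lemma~\ref{lem:glue} with
\[
\pi_n(t):=\sum_{k=p}^{m-1}t^k\int(f^R\circ Y)W_k\dd\mathbf m.
\]
The limit polynomial $\pi$ has no terms of degree less than $p$. Its coefficients are bounded by $CA$, because $\pi_1=0$. This is the assertion with the remainder $n^{1/2-m}$. Using it with $m+1$ in place of $m$ gives the remainder $n^{-m}$. The $c_k$ do not depend on $m$, since asymptotic expansions are unique.
\qed\end{proof}

\section{Numerics Of Stochastic (Partial) Differential Equations}

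Let $H=H_0\supset H_1\supset\dotsb$ be separable Hilbert spaces with increasing norms $\lVert\cdot\rVert=\lVert\cdot\rVert_0\le\lVert\cdot\rVert_1\le\dotsb$, and put $H_\infty:=\bigcap_\ell H_\ell$. On $\R^N$ all these spaces coincide. The symbol $\psi(x)$ stands for a weight $C(1+\lVert x\rVert_\ell)^r$, and an estimate containing it is asserted for $x\in H_\ell$. The numbers $C$, $\ell$ and $r$ may change from line to line, but never depend on the step size. We write $X^\infty:=X$ for the solution of \eqref{eq:spde}.

\begin{assumption}\label{ass}
The equation and the rule have the following properties.
\begin{enumerate}
\item\label{a:smooth} For all $\ell$, each $V_j$ is a smooth map $H_{\ell+1}\to H_\ell$ with derivatives of polynomial growth. For initial values in $H_{\ell+2}$, equation \eqref{eq:spde} and the flows of the $V_j$ (forwards only for $j=0$) have unique global solutions. These stay in $H_{\ell+2}$ and satisfy their equations in the strong sense in $H_\ell$.
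\item\label{a:mom} For all $\ell$ and $q$, $\E\lVert X_t\rVert_\ell^q\le\psi(x)$ for $t\le T$. The same bound holds for the supremum of $\lVert\cdot\rVert_\ell^q$ over the path traced during any one step of the scheme.
\item\label{a:stab} There is a Borel function $U\colon H_2\to[0,\infty)$ with the following property. Let $I_t:=\int_0^tU(X_s(x))\dd s$ for $n=\infty$. For finite $n$, let $I_t$ be the integral of $U$ along the drift flows executed up to time $t$ by the scheme started at $x$. Then, for $n\le\infty$, grid times $t\le T$ and $x,y\in H_2$,
\begin{equation}\label{eq:stab}
\E\bigl[e^{-I_t}\lVert X^n_t(x)-X^n_t(y)\rVert^2\bigr]\le e^{Ct}\lVert x-y\rVert^2.
\end{equation}
Moreover, $\Gamma(x):=\sup_{n\le\infty}\E[e^{cI_T}]<\infty$ for some $c>0$.
\end{enumerate}
\end{assumption}
In the globally Lipschitz case one takes $U=0$. The constant $c$ may be arbitrarily small. We verify the assumption in Sections~\ref{sec:dpz} and~\ref{sec:ex}.

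Let $\mathcal C$ be the class of maps that, for some $k$, are smooth from $H_k$ to $H$ with derivatives of polynomial growth. It is stable under all $D_j$. For $\varphi\in\mathcal C$ put
\[
R^M_t(\varphi):=\varphi(X^n_t)-\sum_{\lvert w\rvert\le M}D_w\varphi(x)(S^n_{0,t})^w.
\]

\begin{lemma}\label{lem:local}
For $\varphi\in\mathcal C$, $M\ge0$, $n\le\infty$ and grid times $t\le T$,
\[
\lVert R^M_t(\varphi)\rVert_{L^2(\Omega;H)}\le t^{(M+1)/2}\psi(x).
\]
\end{lemma}
\begin{proof}
We use induction on $M$, for all $\varphi$ at once. Let $n$ be finite, and let $\zeta$ be the signature of the step after time $s$. For $M=0$, \eqref{eq:taylor} and Assumption~\ref{ass}\ref{a:mom} give
\[
R^0_{s+h}(\varphi)-R^0_s(\varphi)=\sqrt h\sum_{j\ge1}\zeta^jD_j\varphi(X^n_s)+O(h\psi(x))
\]
in $L^2$. The first terms are martingale differences, and the claim follows.

For $M\ge1$, combine \eqref{eq:taylor} with $S^n_{0,s+h}=S^n_{0,s}\delta_{\sqrt h}\zeta$ to get
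\[
R^M_{s+h}(\varphi)-R^M_s(\varphi)=\sum_{1\le\lvert v\rvert\le M}h^{\lvert v\rvert/2}\zeta^vR_s^{M-\lvert v\rvert}(D_v\varphi)+O(h^{(M+1)/2}\psi(x)).
\]
We sum over the $t/h$ steps. The terms with $\lvert v\rvert=1$ are martingale differences and contribute $(t/h)^{1/2}h^{1/2}t^{M/2}\psi(x)$. Those with $\lvert v\rvert\ge2$ contribute $(t/h)h^{\lvert v\rvert/2}t^{(M-\lvert v\rvert+1)/2}\psi(x)$, and the last term contributes $(t/h)h^{(M+1)/2}\psi(x)$. As $h\le t$, each of these is at most $t^{(M+1)/2}\psi(x)$.

For $n=\infty$, put $R^M_t(\varphi):=\varphi(X_t)$ for $M<0$. It\^o's formula gives
\[
R^M_t(\varphi)=\sum_{j\ge1}\int_0^tR^{M-1}_s(D_j\varphi)\dd W^j_s+\int_0^tR^{M-2}_s\Bigl(D_0\varphi+\tfrac12\sum_{j\ge1}D_j^2\varphi\Bigr)\dd s,
\]
and the same induction applies.
\qed\end{proof}

The Taylor polynomial contains unbounded operators and cannot be iterated as it stands. We therefore project back onto a ball of smooth states after each block.

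\begin{proposition}\label{prop:approx}
For $x\in H_\infty$, the family $(X^n_T)$ is approximable by signatures in $H$. The level $M$ does not depend on $x$, and $B_\gamma\le\Gamma(x)\psi(x)$.
\end{proposition}
\begin{proof}
Put $\gamma':=\gamma/(2c)$ and $a:=2\gamma+\gamma'$. Choose $M$ with $(M+1)/2\ge a+2$. Let $C(1+\lVert\cdot\rVert_\ell)^r$, with $\ell\ge M$ and $r\ge1$, be the weight that Lemma~\ref{lem:local} provides for the identity map $\iota$. The set
\[
\bigl\{y\in H_\ell\colon\lVert y\rVert_\ell\le K^{1/r}(1+\lVert x\rVert_\ell)\bigr\}
\]
is convex and closed in $H$. Let $\Pi$ be the nearest point projection onto it in $H$, which is $1$-Lipschitz. Define
\[
Y_0:=x,\qquad Y_{b+1}:=\Pi\tilde Y_{b+1},\qquad\tilde Y_{b+1}:=\sum_{\lvert w\rvert\le M}D_w\iota(Y_b)(S^n_{t_b,t_{b+1}})^w.
\]
Then $Y_K$ is a Borel function of the block signatures, and this function does not depend on $n$.

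Write $X_b:=X^n_{t_b}$. Let $\Psi_b$ be the solution map of the scheme, or of the equation, over $[t_b,t_{b+1}]$. It is independent of the past. We have
\begin{align*}
\lVert X_{b+1}-Y_{b+1}\rVert\le{}&\lVert X_{b+1}-\Pi X_{b+1}\rVert+\lVert\Psi_b(X_b)-\Psi_b(Y_b)\rVert\\
&+\lVert\Psi_b(Y_b)-\tilde Y_{b+1}\rVert.
\end{align*}
The first term is at most $\lVert X_{b+1}\rVert$, and it vanishes unless $\lVert X_{b+1}\rVert_\ell>K^{1/r}$. By Assumption~\ref{ass}\ref{a:mom} with large $q$, its $L^2$-norm is at most $K^{-a-1}\psi(x)$. By Lemma~\ref{lem:local}, the third term has $L^2$-norm at most $K^{-a-2}\cdot K\psi(x)$. To the second we apply \eqref{eq:stab}, conditionally on the past. Since $I\ge0$, the numbers
\[
\epsilon_b:=\bigl\lVert e^{-I_{t_b}/2}(X_b-Y_b)\bigr\rVert_{L^2(\Omega;H)}
\]
satisfy $\epsilon_{b+1}\le e^{C/K}\epsilon_b+K^{-a-1}\psi(x)$. Hence $\epsilon_K\le K^{-a}\psi(x)$. Finally,
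\begin{align*}
\Prob\bigl[\lVert X^n_T-Y_K\rVert\ge K^{-\gamma}\bigr]
&\le\Prob\bigl[e^{I_T/2}\ge K^{\gamma'}\bigr]+K^{\gamma+\gamma'}\epsilon_K\\
&\le(\Gamma(x)+\psi(x))K^{-\gamma}.
\end{align*}
\qed\end{proof}

Theorem~\ref{thm:abstract} and Proposition~\ref{prop:approx} together give our main result.

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass} hold for a rule of order $p$, and let $x\in H_\infty$. Let $f\colon H\to\R$ be H\"older in mean with respect to $X_T$, with $\sup_{n\le\infty}\E\lvert f(X^n_T)\rvert^q<\infty$ for all $q$. Then the expansion \eqref{eq:intro} holds for every $m$.

In particular, it holds if, for some $\alpha\in(0,1]$ and $s\ge0$,
\[
\lvert f(y)\rvert\le(1+\lVert y\rVert)^s,\qquad\lvert f(y)-f(y')\rvert\le(1+\lVert y\rVert+\lVert y'\rVert)^s\lVert y-y'\rVert^\alpha.
\]
In this case $\lvert c_k\rvert\le\Gamma(x)\psi(x)$ for $k<m$, and the remainder is at most $\Gamma(x)\psi(x)n^{-m}$. The weight $\psi$ depends on $m$, $\alpha$ and $s$, but not on $f$.
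\end{theorem}

\begin{corollary}\label{cor:wass}
Let Assumption~\ref{ass} hold and $x\in H_\infty$. For every $\alpha\in(0,1]$ and every $n$ there is a coupling of $X^n_T$ and $X_T$ with
\[
\E\lVert X^n_T-X_T\rVert^\alpha\le\Gamma(x)\psi(x)n^{-p},
\]
where $\psi$ depends on $\alpha$ but not on $n$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} with $m=p$, and the Kantorovich-Rubinstein theorem for the metric $\lVert y-y'\rVert^\alpha$.
\qed\end{proof}

\begin{corollary}
Let $m>p$. Choose $\lambda_1,\dots,\lambda_{m-p+1}$ with $\sum_i\lambda_i=1$ and $\sum_i\lambda_ii^{-k}=0$ for $p\le k<m$. Under the hypotheses of Theorem~\ref{thm:main},
\[
\sum_i\lambda_i\E[f(X^{in}_T)]=\E[f(X_T)]+O(n^{-m}).
\]
Plain Monte Carlo therefore reaches the root mean square error $\varepsilon$ with $O(\varepsilon^{-2-1/m})$ evaluations of flows.
\end{corollary}

\begin{remark}\label{rem:sharp}
The hypotheses on the payoff and on the scheme cannot be dropped. Take $d=1$, $T=1$ and $x=0$.

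\emph{Continuity of the payoff is not enough.} On $\R^2$, let $V_1=(1,0)$ and $V_0(y)=(0,g(y_1))$. Here $g\in\mathrm C_b^\infty$ is positive on $(1,\infty)$ and zero elsewhere. The second coordinate of $X_1$ is positive exactly if $\max_{t\le1}W_t>1$. For the Ninomiya-Victoir scheme it is positive exactly if $\max_kW_{k/n}>1$. These probabilities differ by a quantity of exact order $n^{-1/2}$ \cite{BGK}. By the uniform boundedness principle, there is an $f\in\mathrm C_0(\R^2)$ for which the error is not even $O(n^{-1})$. For H\"older payoffs, the same equation has the complete expansion \eqref{eq:intro}.

\emph{The scheme has to follow the flows.} Let $V_0=0$ and $V_1(y)=(1,y_1)$, so that $X_1=(W_1,W_1^2/2)$. For $f(y)=\lvert y_2-y_1^2/2\rvert$, the error of the Euler-Maruyama scheme is $\frac12\E\lvert\sum_k(\Delta W_k)^2-1\rvert$. This has order $n^{-1/2}$.

\emph{Some continuous randomness is needed.} For $X=W$ and increments $\pm n^{-1/2}$, the scheme lives on $n^{-1/2}\mathbb Z$. Its Wasserstein error is therefore at least $cn^{-1/2}$.
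\end{remark}

\section{Equations Of Da Prato-Zabczyk Type}\label{sec:dpz}

For classical rules, Assumption~\ref{ass} reduces to Lyapunov inequalities for the vector fields. In the next two lemmas we suppose that Assumption~\ref{ass}\ref{a:smooth} holds and that the rule is classical. We also suppose that $V_1,\dots,V_d$ are smooth on each $H_\ell$, with bounded derivatives of all positive orders.

\begin{lemma}\label{lem:lyap}
Suppose that $DV_jV_j$ is Lipschitz on $H$ for $j\ge1$, and that
\[
2\langle x-y,V_0(x)-V_0(y)\rangle\le(C+U(x))\lVert x-y\rVert^2.
\]
Suppose also that for every $\ell\ge1$ there is a polynomial $\Lambda\ge1+\lVert\cdot\rVert_\ell^2$ on $H_\ell$ such that, on $H_{\ell+2}$,
\[
D_0\Lambda\le C\Lambda,\qquad\lvert D_j\Lambda\rvert+\lvert D_j^2\Lambda\rvert\le C\Lambda\quad(j\ge1).
\]
Then Assumption~\ref{ass}\ref{a:mom} and \eqref{eq:stab} hold.
\end{lemma}
\begin{proof}
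Condition on the types. A flow of $V_j$ at an independent centred Gaussian time is the solution of $\dd y=V_j(y)\dd B+\frac12DV_jV_j(y)\dd t$ at a time of order $h$. By It\^o's formula, it multiplies the expectations of $\Lambda^q$ and of $\lVert x-y\rVert^2$ by at most $e^{Ch}$. A drift flow multiplies $\Lambda^q$ and $e^{-I}\lVert x-y\rVert^2$ by at most $e^{Ch}$. Within one step, $\Lambda$ grows at most by the factor $Ce^{C\lvert\tau\rvert}$. For the exact solution, apply It\^o's formula to the same two quantities.
\qed\end{proof}

\begin{lemma}\label{lem:exp}
Suppose that $V_1,\dots,V_d$ are bounded on $H$, and that for some $c_1>0$
\[
2\langle x,V_0(x)\rangle\le C(1+\lVert x\rVert^2)-c_1U(x).
\]
Then there is $c>0$ with $\sup_{n\le\infty}\E[\exp(c\lVert X^n_T\rVert^2+cI_T)]\le\exp(1+\lVert x\rVert^2)$.
\end{lemma}
\begin{proof}
Given the types, view the scheme as a continuous process $y_s$ that solves the drift equation and the It\^o equations above one after the other. Its total running time is bounded by some $T'$ that does not depend on $n$. Put $a(s):=e^{-C's}$. For large $C'$, It\^o's formula shows on each piece that
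\[
\exp\bigl(a(s)(1+\lVert y_s\rVert^2)+c_1a(T')I_s\bigr)
\]
is a local supermartingale. The same computation applies to the exact solution.
\qed\end{proof}

Now let $A$ generate a pseudocontractive semigroup on $H$. Let $H_\ell:=\dom A^\ell$, with $\lVert x\rVert_\ell^2:=\sum_{k\le\ell}\lVert A^kx\rVert^2$, and let $V_0=A+\alpha_0$, where $\alpha_0$ is the Stratonovich drift. This is the setting of \cite{DT}, except that $A$ need not have a compact resolvent.

\begin{theorem}\label{thm:dpz}
Let $\alpha_0,V_1,\dots,V_d$ be smooth maps $H_\ell\to H_\ell$ with bounded derivatives of all positive orders, for every $\ell\ge0$. Suppose that one of the following holds:
\begin{itemize}
\item[(a)] the rule is classical, and $DV_jV_j$ is Lipschitz on $H$ for $j\ge1$;
\item[(b)] the rule is arbitrary, and $V_1,\dots,V_d$ are bounded on $H$.
\end{itemize}
Then Assumption~\ref{ass} holds with $U=0$ and $\Gamma=1$. In particular, the Ninomiya-Victoir scheme has order two for all H\"older payoffs of polynomial growth. In case (b), every order in Wasserstein distance is attained by some splitting rule.
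\end{theorem}
\begin{proof}
On each $H_\ell$, the It\^o coefficients are Lipschitz on bounded sets and grow linearly. So there are unique global mild solutions \cite[Chapter~7]{DPZ}, and a mild solution in $H_{\ell+1}$ is strong in $H_\ell$. Lemma~\ref{lem:lyap} with $\Lambda=1+\lVert\cdot\rVert_\ell^2$ settles case (a). It also settles the exact solution in case (b), where $DV_jV_j$ is automatically Lipschitz.

For the scheme in case (b) we use the symmetry of the rule, as is done for cubature formulas in \cite{DTV}. Constants in $O(\cdot)$ may contain a factor $e^{C\lvert\tau\rvert}$. Let $x_s$ be the path traced during one step from $x$. Let $\bar x_s$ be the path obtained by setting all diffusion times to zero, and $\bar x_a$ its value at the $a$-th flow. The drift flow is Lipschitz, so $\lVert x_s-\bar x_s\rVert_\ell=O(\sqrt h)(1+\lVert x\rVert_\ell)$.

For $\Lambda:=(1+\lVert\cdot\rVert_\ell^2)^q$, a drift flow adds at most $O(h)\Lambda(x)$. The $a$-th flow, if $j_a\neq0$, adds
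\[
\sqrt h\,\tau_aD_{j_a}\Lambda(\bar x_a)+O(h)\Lambda(x).
\]
The first term is centred by Definition~\ref{def:rule}\ref{r:sym}. Hence $\E[\Lambda(\Phi_hx)]\le e^{Ch}\Lambda(x)$, which gives Assumption~\ref{ass}\ref{a:mom}.

For two initial values $x$ and $y$, put $z_s:=x_s-y_s$ and $z:=x-y$. A drift flow adds at most $O(h)\lVert z\rVert^2$ to $\lVert z_s\rVert^2$. During the $a$-th flow, with $j_a\ne0$, the mild formulation gives $z_s=e^{t_aA}z+O(\sqrt h)\lVert z\rVert$, where $t_a$ is the drift time elapsed. Moreover,
\[
V_{j_a}(x_s)-V_{j_a}(y_s)=J_sz_s,\qquad J_s:=\int_0^1DV_{j_a}(y_s+\theta z_s)\dd\theta.
\]
As the $V_j$ are bounded, $\lVert x_s-\bar x_s\rVert+\lVert y_s-\bar y_s\rVert=O(\sqrt h)$. So $J_s=\bar J_a+O(\sqrt h)$, where $\bar J_a$ is formed from $\bar x_a$ and $\bar y_a$. This flow therefore adds
\[
2\sqrt h\,\tau_a\langle e^{t_aA}z,\bar J_ae^{t_aA}z\rangle+O(h)\lVert z\rVert^2
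\]
to $\lVert z_s\rVert^2$. The first term is again centred, and \eqref{eq:stab} follows. The last assertions follow from Theorem~\ref{thm:main}, Corollary~\ref{cor:wass} and Proposition~\ref{prop:anyorder}.
\qed\end{proof}

\begin{remark}
We use that there are finitely many Brownian motions and that the vector fields are smooth and preserve the spaces $H_\ell$. Square root coefficients, as in the Heston model, are not covered. Neither is space-time white noise, for which the weak rate is known to depend on the regularity of the payoff \cite{Br}.
\end{remark}

\section{Two Examples: The Heath-Jarrow-Morton And Navier-Stokes Equations}\label{sec:ex}

In both examples the rule is classical.

\begin{example}[Caps and swaptions]
Fix $\beta>0$ and consider the space of forward curves \cite{Fi} with
\[
\lVert r\rVert^2=r(0)^2+\int_0^\infty r'(u)^2e^{\beta u}\dd u.
\]
For $A=\dd/\dd u$, integration by parts gives $\langle Ar,r\rangle\le\frac12r(0)^2$, so the shift semigroup is pseudocontractive. We add the logarithm $b$ of the bank account as a further coordinate:
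\[
\dd r_t=\Bigl(Ar_t+\sum_j\sigma_j(r_t)\int_0^\cdot\sigma_j(r_t)(u)\dd u\Bigr)\dd t+\sum_j\sigma_j(r_t)\dd W^j_t,\quad\dd b_t=r_t(0)\dd t.
\]
Let $\sigma_j(r)=\phi_j(l_1(r),\dots,l_k(r))\lambda_j$. Here $\phi_j\in\mathrm C_b^\infty(\R^k)$, the $l_i$ are continuous linear functionals such as benchmark yields, and $\lambda_j$ lies in $L^2(e^{\beta u}\dd u)$ together with all its derivatives. The $\phi_j$ may vanish on arbitrary sets.

Theorem~\ref{thm:dpz} applies, and Lemma~\ref{lem:exp} with $U=0$ gives Gaussian tails, uniformly in $n$. The discounted payoff of a payer swaption,
\[
f(r,b)=e^{-b}\Bigl(1-\sum_ia_i\exp\Bigl(-\int_0^{T_i}r(u)\dd u\Bigr)\Bigr)^+,
\]
is locally Lipschitz, and both $f$ and its local Lipschitz constant grow at most exponentially. A caplet is the case of a single summand. So Theorem~\ref{thm:main} applies to every initial curve in $H_\infty$. The Ninomiya-Victoir price has error $O(n^{-2})$, and extrapolation gives every higher order.
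\end{example}

\begin{example}[Navier-Stokes equations]
Let $\mathrm H^k$ be the Sobolev space of divergence free vector fields of mean zero on the two-dimensional torus, with homogeneous norm $\lvert\cdot\rvert_k$. Put $H_\ell:=\mathrm H^{2\ell}$ and
\[
V_0(u):=\nu\Delta u-\mathcal P(u\cdot\nabla u),
\]
where $\mathcal P$ is the Leray projection and $\nu>0$ is arbitrary. Let $V_1,\dots,V_d$ be smooth on every $\mathrm H^k$ with bounded derivatives of all positive orders, and bounded on $\mathrm H^0$. The scheme alternates the deterministic Navier-Stokes flow with the flows of the $V_j$.

The enstrophy $\lvert u\rvert_1^2$ does not increase along $V_0$. For $k\ge2$, the standard energy estimate \cite[Chapter~3]{MB}, Sobolev's embedding and interpolation give
\[
\lvert\langle u\cdot\nabla u,u\rangle_{\mathrm H^k}\rvert\le C\lvert u\rvert_{5/2}\lvert u\rvert_k^2\le C\lvert u\rvert_1^{1+1/(2k)}\lvert u\rvert_{k+1}^{2-1/(2k)}.
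\]
By Young's inequality, $D_0\lvert u\rvert_k^2\le C\lvert u\rvert_1^{4k+2}$. So $\Lambda:=1+\lvert u\rvert_k^2+\lvert u\rvert_1^{4k+2}$, with $k=2\ell$, has the properties required in Lemma~\ref{lem:lyap}. Ladyzhenskaya's inequality gives
\[
2\langle u-v,V_0(u)-V_0(v)\rangle\le U(u)\lvert u-v\rvert_0^2,\qquad U(u):=C\nu^{-1}\lvert u\rvert_1^2.
\]
Assumption~\ref{ass}\ref{a:smooth} follows from these bounds by Galerkin approximation, as in \cite[Chapter~2]{KS}. Since $2\langle u,V_0(u)\rangle=-2\nu\lvert u\rvert_1^2$, Lemma~\ref{lem:exp} gives $\Gamma(x)\le\exp(1+\lvert x\rvert_0^2)$ for some small $c>0$.

Thus Assumption~\ref{ass} holds. For smooth initial data, the Ninomiya-Victoir scheme has order two and the complete expansion \eqref{eq:intro}, for every H\"older payoff of polynomial growth on $\mathrm H^0$ and every viscosity. For comparison, D\"orsek \cite{Do} obtains rates for additive noise and smooth payoffs after a Galerkin truncation, with constants that grow with the truncation level. The strong rates of Bessaih and Millet \cite{BM} for multiplicative noise are logarithmic.
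\end{example}

\end{document}
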